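\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}
\hypersetup{colorlinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Time}{\mathrm{Time}}
\newcommand{\fin}{\mathrm{in}}
\newcommand{\fmid}{\mathrm{mid}}
\newcommand{\fout}{\mathrm{out}}

\title{Stochastic Supplier and Covering Problems\\ with Arbitrarily Many Stages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study supplier clustering, and covering problems in general, in the stochastic recourse model where the number of stages $T$ is part of the input and the distribution is available only through a sampling oracle. Known approximation schemes for the underlying linear programs build a scenario tree of size exponential in $T$. We remove this exponential dependence. For fixed $\eps$, we compute a $(1+\eps)$-optimal fractional policy in time $T^4$ times a quasi-polynomial function of the problem size and the cost inflation.

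We combine this with an online rounding rule that loses nothing in cost and a factor of $3$ in distance. The result is a $3$-approximation for the stochastic supplier problem with client-dependent radii and any number of stages. The factor $3$ is optimal even for one stage, and the previous bound was $11$, for two stages. If a small fraction of scenarios may be discarded, no assumption on the costs is needed. We obtain the same dependence on $T$ for multi-stage vertex cover, set cover and facility location. Finally, we show that a matroid constraint on the first stage raises the integrality gap of the supplier LP above $3.649$.
\end{abstract}

\textit{\textbf{Keywords:} clustering, multi-stage stochastic optimization, covering, online rounding.}

\section{Introduction}\label{sec:intro}

In stochastic optimization with recourse, information about the demand arrives gradually, and resources can be bought along the way at changing prices. Brubach, Grammel, Harris, Srinivasan, Tsepenekas and Vullikanti \cite{BGHSTV} introduced radius-based clustering in the two-stage version of this model. This paper treats an arbitrary number of stages. We begin with the definitions.

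A metric $d$ is given on a set $\mathcal C$ of $n$ clients and a set $\mathcal F$ of $m$ facilities, and client $j$ has a radius demand $R_j$. There are $T$ stages. A \emph{history} $u$ at stage $t$ consists of everything observed in stages $1,\dots,t$, including a current cost $c^u_i\ge 0$ for each facility $i$. The histories form a tree, whose root is stage $1$. We write $u\preceq v$ if $v$ extends $u$, and $p(u)>0$ for the probability of reaching $u$. A history $A$ at stage $T$ is a \emph{scenario}. It also names the clients that need service, and we write $j\in A$ for these. The observations may be arbitrarily correlated across stages.

A \emph{strategy} opens a set $F_u\subseteq\mathcal F$ upon reaching $u$, without knowing the future. Let $F(A)=\bigcup_{u\preceq A}F_u$. Given a budget $B>0$, the instance is \emph{feasible} if some strategy has
\[
\sum_u p(u)\sum_{i\in F_u}c^u_i\le B
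\qquad\text{and}\qquad d(j,F(A))\le R_j\ \text{ for all scenarios $A$ and all $j\in A$}.
\]
We call this problem \emph{Multi-Stage Stochastic Supplier}, or \textbf{MS-Sup}. An $\eta$-approximation may replace $R_j$ by $\eta R_j$. For $T=2$ this is the inhomogeneous \textbf{2S-Sup} problem of \cite{BGHSTV}.

\subparagraph*{The Covering LP:} Let $G_j=\{i: d(i,j)\le R_j\}$. The natural relaxation is
\begin{equation}\label{eq:lp}
Z^*=\min\Big\{\sum_u p(u)\sum_i c^u_i y^u_i\ :\ \sum_{u\preceq A}\sum_{i\in G_j}y^u_i\ge1\ \text{ for all $A$ and $j\in A$},\quad y\ge0\Big\}.
\end{equation}
We also study (\ref{eq:lp}) without any metric, under the name \textbf{MS-Cover}. There are then $m$ \emph{items}, and each scenario lists at most $n$ arbitrary nonempty sets $G_j$ of items. Costs in \textbf{MS-Cover} are positive, and before stage $T$ they may be infinite (the item is unavailable). The instance has \emph{inflation} $\lambda\ge1$ if $c^A_i\le\lambda c^u_i$ for all items $i$, scenarios $A$ and histories $u\preceq A$. The bound $\lambda$ is given to the algorithm.

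\subparagraph*{Representing the Distribution:} In the \emph{polynomial-scenarios} model the whole tree is part of the input. In the \emph{black-box} model \cite{SwS} we have only an oracle that takes a history, either observed or produced by earlier oracle calls, and samples its next stage. We take the tree to be finite, but its size never enters our bounds. A black-box strategy cannot be written down. It is a randomized procedure that runs as the stages unfold and may call the oracle. A \emph{fractional policy} is such a procedure that outputs the vector $y^u$ upon reaching $u$. Its running time is the total over all $T$ stages, where oracle calls, arithmetic operations and dictionary lookups have unit cost.

\subsection{Motivation}

The application in \cite{BGHSTV} is the placement of testing and vaccination sites ahead of an outbreak. In such a problem forecasts and prices are revised every day, and a planner may act on any day. Two stages cannot express the main question, which is \emph{when} to commit. Distributions of this kind usually come from a simulator, which is the black-box model.

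The standard tool in this model is \emph{Sample Average Approximation (SAA)}: sample children of the root, then children of each child, and so on, and optimize over the resulting tree. Swamy and Shmoys \cite{SwS} proved that this gives a $(1+\eps)$-approximation for a class of LPs containing the covering LP, in polynomial time for every \emph{fixed} $T$. The sampled tree has size exponential in $T$, even if prices never change by more than a factor of two. This growth is a main reason why multi-stage programs are regarded as intractable \cite{SN}.

There is a second difficulty. Rounding decisions must be made before the later part of the fractional solution is known, and the approximation ratios of \cite{SwS,GPRS} grow with $T$. Byrka and Srinivasan \cite{BS} removed this growth for set cover and vertex cover. For supplier problems the requirement is stricter, since the budget leaves no room to scale up the fractional solution. We address both difficulties.

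\subsection{Our Results and Comparison with Previous Work}

Throughout, $\eps,\alpha,\gamma\in(0,1/3]$, and we abbreviate
\[
\Time(x)=T^4\cdot (x/\eps)^{O(\min\{T,\ \eps^{-2}\log(x/\eps)\})}.
\]
For fixed $\eps$ this is at most $T^4x^{O(\log x)}$. For fixed $T$ it is polynomial in $x$ and $1/\eps$. Our main theorem is the following.

\begin{theorem}\label{thm:lp}
For black-box \textbf{MS-Cover} with inflation $\lambda$, there is a fractional policy that always satisfies the constraints of the realized scenario and has expected cost at most $(1+\eps)Z^*$. On every scenario, its expected running time is at most $\Time(nm\lambda)$.
\end{theorem}

The proof, in Section~\ref{sec:gen}, has two ideas. First, it is almost enough to act when a price may be available for the last time. Such moments can be recognized by simulating the future, and their expected number does not depend on $T$. Second, we replace backward induction by a logarithmic number of \emph{forward} sweeps through the tree. A sweep consults only earlier sweeps about the future. So the depth of the nested simulation is at most the number of sweeps, however many stages there are.

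The inflation $\lambda$ is measured over the whole horizon. Some polynomial dependence on it is unavoidable even for $T=2$ \cite{ShS}. For supplier problems, Brubach et al.\ \cite{BGHSTV} avoid this parameter by allowing a small fraction of the scenarios to go unserved. We can do the same for any number of stages.

\begin{theorem}\label{thm:bb}
For black-box \textbf{MS-Sup} with arbitrary costs and radii, there is an algorithm with expected running time $\Time(nm/\alpha)\log(1/\gamma)$ that, with probability at least $1-\gamma$, does one of the following.
\begin{enumerate}
\item It returns INFEASIBLE, and the instance is infeasible.
\item It returns a strategy with expected cost at most $(1+\eps)B$, expected running time $\Time(nm/\alpha)$, and $\Pr[\,d(j,F(A))\le 3R_j \text{ for all } j\in A\,]\ge1-\alpha$.
\end{enumerate}
If the instance is feasible and has inflation $\lambda$, there is also a strategy with expected cost at most $(1+\eps)B$ and expected running time $\Time(nm\lambda)$ that always serves every $j\in A$ within $3R_j$.
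\end{theorem}

In item 2, the probability and the expectations are over the scenario and the coins of the strategy. When the tree is explicit, there is no error at all.

\begin{theorem}\label{thm:poly}
In the polynomial-scenarios model, \textbf{MS-Sup} has a deterministic polynomial-time $3$-approximation that respects the budget exactly.
\end{theorem}

Any factor below $3$ is NP-hard already for $T=1$ \cite{HS}. For $T=2$, Brubach et al.\ obtain the factor $3$ for equal radii and $11$ for general radii. Their sample bounds are smaller than ours, and their factor $11$ also allows a matroid constraint on the first stage. We know of no earlier result for supplier problems with $T\ge3$.

Both theorems are proved in Section~\ref{sec:sup}. The rounding maintains many copies of the solution in parallel, and gives each new piece of fractional mass to the copies that are farthest from it. Section~\ref{sec:other} applies Theorem~\ref{thm:lp} to the classical problems of the area, where the goal is to minimize the expected total cost.

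\begin{theorem}\label{thm:other}
In the black-box model with $T$ stages, positive costs and inflation $\lambda$, the following ratios are achievable in expected time $\Time(nm\lambda)$:
\begin{itemize}
\item $2+\eps$ for vertex cover;
\item $(1+\eps)(1+\ln(n\lambda))$ for set cover;
\item $3+\eps$ for metric uncapacitated facility location.
\end{itemize}
\end{theorem}

The black-box algorithms of \cite{SwS,BS} for these problems take time exponential in $T$, and the facility location ratio of \cite{SwS} is linear in $T$.

Finally, one may ask whether LP rounding can also bring the factor $11$ of \cite{BGHSTV} down to $3$ when the first-stage facilities must be independent in a matroid (\textbf{2S-MatSup}). Section~\ref{sec:mat} shows that it cannot. The natural LP here is (\ref{eq:lp}) with the first-stage vector restricted to the matroid polytope.

\begin{theorem}\label{thm:gap}
Let $\psi=1.3247\ldots$ be the real root of $\psi^3=\psi+1$. There is a \textbf{2S-MatSup} instance, on a line and with a partition matroid, whose LP value is at most $B$, but in which every strategy that serves each client at distance less than $(1+2\psi)R_j$ costs at least $\frac{13}{12}B$. Here $1+2\psi>3.649$.
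\end{theorem}

\subparagraph*{Related Techniques:} Our sweeps use exponential weights and a falling threshold, as in algorithms for explicit packing and covering LPs \cite{GK,Fl,Yo}. Evaluating a global algorithm at one place by recursive sampling is the idea behind sparse sampling \cite{KMN} and local computation \cite{PR}. Nested simulation of bounded depth has been used for optimal stopping \cite{GC}, online packing \cite{CCG} and multi-stage convex programs \cite{ZJ}. The basic guarantees in those works are additive, with a depth polynomial in the inverse accuracy. Theorem~\ref{thm:lp} is multiplicative, with a depth logarithmic in $n\lambda$.

The link between multi-stage problems and online rounding is well known \cite{BS,BSh}, and online rounding for facility location is studied in \cite{LPS}. The rounding of \cite{BGHLWW} preserves opening probabilities, but it inspects the whole fractional solution. Our rule is an online, fractional relative of the rule of Ko and Rubenstein \cite{KR} for replicating data, in which a node switches to the resource whose nearest replica is farthest away.

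\subparagraph*{Remark:} For unbounded $T$, our black-box running times are quasi-polynomial in the other parameters. We do not know whether they can be made polynomial. Theorem~\ref{thm:gap} concerns the natural LP only, and is not a hardness result.

\subsection{Notation and Important Subroutines}

We let $d(j,S)=\min_{i\in S}d(j,i)$ and $d(j,\emptyset)=\infty$. A \emph{continuation} of $u$ is a scenario sampled conditionally on reaching $u$, which takes at most $T$ oracle calls. A scenario is its own only continuation.

We will often compare an unknown mean with a threshold by sampling. The first bound below says that the loss from false positives is proportional to the mean itself. This matters because $Z^*$ can be far smaller than any single cost.

\begin{lemma}\label{lem:test}
Let $a>0$, $\delta\in(0,1/2]$ and $N=\lceil 32\lambda^2\eps^{-2}\ln(2\lambda/\delta)\rceil$. Let $X_1,\dots,X_N\in[0,2\lambda a]$ be i.i.d.\ with mean $\mu$ and average $\bar X$, and let $\pi=\Pr[\bar X>a]$. Then
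\begin{align}
\pi a&\le(1+\eps)\pi\mu+\delta\mu,\label{eq:pass}\\
(1-\pi)\mu&\le(1+\eps)(1-\pi)a+\delta a.\label{eq:fail}
\end{align}
\end{lemma}
\begin{proof}
For (\ref{eq:pass}) we may assume $\mu<a/(1+\eps)\le(1-\eps/2)a$. By symmetry and independence,
\[
\pi a\le\E[\bar X\mathbf 1_{\bar X>a}]=\E[X_1\mathbf 1_{\bar X>a}]\le\mu\Pr[X_2+\dots+X_N>(N-2\lambda)a].
\]
Since $2\lambda\le\eps N/4$, the last event is a deviation of at least $\eps Na/4$ above the mean. By Hoeffding's inequality its probability is at most $\exp(-\eps^2N/(32\lambda^2))\le\delta$.

For (\ref{eq:fail}) we may assume $\mu>(1+\eps)a$. Hoeffding's inequality gives $1-\pi\le\exp(-\eps^2N/(2\lambda^2))\le\delta/(2\lambda)$, and $\mu\le2\lambda a$.
\end{proof}

\section{Solving the Covering LP in the Black-Box Setting}\label{sec:gen}

This section proves Theorem~\ref{thm:lp} with $1+O(\eps)$ in place of $1+\eps$, which suffices after rescaling $\eps$. We first describe and analyze a randomized process on the entire tree. We then show that its output along one path can be computed quickly. The parameters are
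\begin{gather*}
Q=\lceil\lambda/\eps\rceil,\qquad J=\lceil\log_{1+\eps}(n\lambda/\eps)\rceil,\qquad K=\lceil J/\eps\rceil,\qquad H=K+J,\\
\theta_h=\frac{n\lambda}{(1+\eps)^{h}},\qquad \delta=\frac{\eps}{(K+1)mT},
\end{gather*}
and $N$ is as in Lemma~\ref{lem:test}. Note that $1/\eps\le J\le\eps K$ and $H=O(\eps^{-2}\log(n\lambda/\eps))$.

\subsection{Overview of the Scheme}

The \emph{level} of item $i$ at history $u$ is $\ell_i(u)=\lfloor\log_{1+\eps}c^u_i\rfloor$, or $\infty$ if $c^u_i=\infty$. A history $v\prec A$ is \emph{critical} for the scenario $A$ if some item $i$ has
\[
\ell_i(v)<\ell_i(v')\qquad\text{for all $v'$ with } v\prec v'\preceq A .
\]
We cannot tell at $v$ whether it will turn out to be critical. We therefore sample $Q$ continuations of $v$, and call $v$ \emph{active} if it is critical for at least one of them. Every scenario is also active. We buy only at active histories.

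Purchases are made in \emph{tokens}. A token on the pair $(u,i)$ adds $1/K$ to $y^u_i$. For $j\in A$, let $k_j(A)$ be the current number of tokens on pairs $(u,i)$ with $u\preceq A$ and $i\in G_j$, and let $\kappa_j(A)=\min_{i\in G_j}c^A_i$. The \emph{weight} of this constraint is
\[
w_j(A)=\begin{cases}\kappa_j(A)\,(1+\eps)^{-k_j(A)}&\text{if }k_j(A)<K,\\ 0&\text{otherwise.}\end{cases}
\]
We define the \emph{gain} of an item at a scenario and at a history, and the \emph{potential}, by
\[
g_i(A)=\sum_{j\in A:\ i\in G_j}w_j(A),\qquad g_i(u)=\sum_{A\succeq u}\frac{p(A)}{p(u)}\,g_i(A),\qquad \Phi=\sum_Ap(A)\sum_{j\in A}w_j(A).
\]
All these quantities refer to the tokens placed so far. Algorithm~\ref{alg:sweep} places a token whenever the estimated gain per unit of cost exceeds the current threshold.

\begin{algorithm}[H]
\begin{algorithmic}
\STATE Decide independently for each history whether it is active; start with no tokens
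\FOR{each sweep $h=1,\dots,H$}
\FOR{each active history $u$, in increasing order of stage}
\FOR{each item $i$ with $c^u_i<\infty$}
\WHILE{the average of $g_i(A)$ over $N$ fresh continuations $A$ of $u$ exceeds $\theta_hc^u_i$}
\STATE Place a token on $(u,i)$
\ENDWHILE
\ENDFOR
\ENDFOR
\ENDFOR
\STATE Let $y^u_i$ be the number of tokens on $(u,i)$, divided by $K$
\FOR{each scenario $A$ and each $j\in A$ with $k_j(A)<K$}
\STATE Add $1$ to $y^A_i$ for an item $i\in G_j$ with $c^A_i=\kappa_j(A)$ \hfill(\emph{repair step})
\ENDFOR
\end{algorithmic}
\caption{Forward Sweeps for \textbf{MS-Cover}}\label{alg:sweep}
\end{algorithm}

We call each evaluation of the while-condition a \emph{test}. It \emph{passes} if a token is placed, and \emph{fails} otherwise. The repair step makes $y$ feasible for (\ref{eq:lp}), whatever the samples were.

\subsection{Analysis of the Active Histories}

For a history $v$ before stage $T$, let $q_v$ be the probability that $v$ is critical for a random continuation. Then $v$ is active with probability $1-(1-q_v)^Q$, and
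\begin{equation}\label{eq:active}
Qq_v(1-q_v)^Q\ \le\ \Pr[v\text{ is active}]\ \le\ Qq_v .
\end{equation}

\begin{lemma}\label{lem:few}
For any history $u$ and a random continuation $A$ of $u$, the expected number of active histories $v$ with $u\prec v\preceq A$ is at most $1+QmJ$.
\end{lemma}
\begin{proof}
Fix $A$ and an item $i$. At the histories that are critical for $A$ because of $i$, the levels of $i$ are strictly increasing integers. They are smaller than $\ell_i(A)$, and by the inflation bound they are at least $\ell_i(A)-J$. So every scenario has at most $mJ$ critical histories. Averaging over $A$ gives $\sum_{v\succ u}q_v\,p(v)/p(u)\le mJ$, where $v$ ranges over histories before stage $T$. Now apply the upper bound in (\ref{eq:active}), and add one for $A$ itself.
\end{proof}

Let $Z$ be the value of (\ref{eq:lp}) when $y^u$ must vanish at inactive histories.

\begin{lemma}\label{lem:postpone}
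We have $\E[Z]\le(1+2\eps)Z^*$.
\end{lemma}
\begin{proof}
Take an optimal solution $y$ of (\ref{eq:lp}) and a pair $(u,i)$ with $y^u_i>0$. Call a history $v\succeq u$ \emph{eligible} if $\ell_i(v)\le\ell_i(u)$. Postpone the purchase of $y^u_i$ to the first eligible active history that is reached, or to stage $T$ if there is none. Once the active histories are fixed, this rule does not look ahead. Applying it to all pairs therefore gives a feasible solution supported on active histories.

At an eligible history the unit price is at most $(1+\eps)c^u_i$, and at stage $T$ it is at most $\lambda c^u_i$. Since $\lambda/Q\le\eps$, it suffices to show that, conditionally on reaching $u$, the probability of meeting no eligible active history is at most $1/Q$.

Suppose that none is met on the way to the scenario $A$. Since $A$ is active, it is not eligible. Hence the last eligible history on the path is critical for $A$, and it is inactive. For an eligible $v$ before stage $T$, let $\mathcal E_v$ be the event that $v$ is reached and no eligible history strictly before $v$ is active. Given $\mathcal E_v$, the activity of $v$ and the true continuation of $v$ are independent and have their original distributions. By (\ref{eq:active}), the probability in question is at most
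\[
\sum_v\Pr[\mathcal E_v]\,q_v(1-q_v)^Q\ \le\ \frac1Q\sum_v\Pr[\mathcal E_v\text{ and $v$ is active}]\ \le\ \frac1Q,
\]
because the events in the last sum are disjoint.
\end{proof}

\subsection{Analysis of the Sweeps}

In this subsection we fix the active histories, and hence $Z$. Expectations are over the samples drawn in the tests.

\begin{observation}\label{obs:basic}
(i) Weights and gains never increase. (ii) In each sweep, each pair $(u,i)$ with $u$ active and $c^u_i<\infty$ undergoes at most $K+1$ tests, exactly one of which fails. (iii) Throughout sweep $h$, we have $g_i(A)\le2\lambda\theta_hc^u_i$ whenever $u\preceq A$.
\end{observation}
\begin{proof}
Part (i) is clear. Once $(u,i)$ holds $K$ tokens, $g_i(A)=0$ for all $A\succeq u$, which gives (ii). For (iii), initially $g_i(A)\le nc^A_i\le\theta_0c^A_i$. Tests at a scenario are exact, so $g_i(A)\le\theta_{h}c^A_i$ after sweep $h$. During sweep $h$ we thus have $g_i(A)\le\theta_{h-1}c^A_i\le(1+\eps)\theta_h\lambda c^u_i$.
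\end{proof}

By (iii), Lemma~\ref{lem:test} applies to every test of $(u,i)$ in sweep $h$, conditionally on everything before it. Its parameters are $a=\theta_hc^u_i$ and the current gain $\mu=g_i(u)$. The tree is too large for a union bound over all tests, so we argue in expectation. Let $\phi_h$ be the expected potential after sweep $h$, and let $Z'=(1+2\eps)Z$.

\begin{lemma}\label{lem:potential}
For $h=0,\dots,H$, we have $\phi_h\le\theta_hZ'$.
\end{lemma}
\begin{proof}
Let $u$ be active and $c^u_i<\infty$. We claim that after sweep $h$,
\begin{equation}\label{eq:gain}
\E[g_i(u)]\le(1+2\eps)\theta_hc^u_i .
\end{equation}
For $h=0$ this holds because $g_i(A)\le nc^A_i\le n\lambda c^u_i$. For $h\ge1$, the gain after the sweep is at most the value of $\mu$ at the unique failing test of $(u,i)$. Sum (\ref{eq:fail}) over the at most $K+1$ tests and take expectations. This bounds the expectation of that value by $(1+\eps)a+(K+1)\delta a\le(1+2\eps)a$, proving (\ref{eq:gain}).

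Now let $y^*$ be a solution of value $Z$ supported on active histories, chosen independently of the tests. By its feasibility,
\[
\Phi\le\sum_Ap(A)\sum_{j\in A}w_j(A)\sum_{u\preceq A}\sum_{i\in G_j}y^{*u}_i=\sum_up(u)\sum_iy^{*u}_i\,g_i(u).
\]
Take expectations and apply (\ref{eq:gain}).
\end{proof}

\begin{proposition}\label{prop:cost}
The solution $y$ of Algorithm~\ref{alg:sweep} has expected cost at most $(1+O(\eps))Z$.
\end{proposition}
\begin{proof}
Let $C_h$ be the expected sum of $p(u)c^u_i$ over the tokens placed in sweep $h$. Multiply (\ref{eq:pass}) by $p(u)$, sum over all tests of that sweep, and take expectations. The left side becomes $\theta_hC_h$.

A token on $(u,i)$ divides every weight counted in $g_i(u)$ by at least $1+\eps$, so it lowers $\Phi$ by at least $\frac{\eps}{1+\eps}p(u)\mu$. The first terms on the right side therefore add up to at most $\frac{(1+\eps)^2}{\eps}(\phi_{h-1}-\phi_h)$. For the second terms, fix an item $i$ and a stage. At the start of the sweep, the sum of $p(u)g_i(u)$ over the histories of that stage is at most $\Phi$. So the second terms add up to at most $\delta(K+1)mT\phi_{h-1}=\eps\phi_{h-1}$.

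Write $\rho_h=\phi_h/\theta_h$. Then $0\le\rho_h\le Z'$ by Lemma~\ref{lem:potential}, and $\phi_{h-1}/\theta_h=(1+\eps)\rho_{h-1}$. We have shown that
\[
C_h\le\frac{(1+\eps)^2}{\eps}\big(\rho_{h-1}-\rho_h+\eps\rho_{h-1}\big)+\eps(1+\eps)\rho_{h-1}.
\]
The differences telescope. Since $H\le(1+\eps)K$ and $1/\eps\le\eps K$, the expected cost of all tokens is
\[
\frac1K\sum_{h=1}^HC_h\le\frac{(1+\eps)^2(1/\eps+H)+\eps(1+\eps)H}{K}\,Z'\le(1+O(\eps))Z .
\]

Finally, a constraint that needs repair has $\kappa_j(A)\le(1+\eps)^Kw_j(A)$. The expected cost of the repair step is thus at most $(1+\eps)^K\phi_H\le n\lambda(1+\eps)^{-J}Z'\le\eps Z'$.
\end{proof}

\subsection{Running the Scheme Along One Path}

\begin{proposition}\label{prop:local}
There is a fractional policy whose outputs along any scenario $A$ are distributed as the vectors $(y^u)_{u\preceq A}$ of Algorithm~\ref{alg:sweep}. Its expected running time is at most $\Time(nm\lambda)$.
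\end{proposition}
\begin{proof}
Imagine all samples drawn in advance, independently. Each history has $Q$ continuations that decide its activity. Each pair $(u,h)$ has a \emph{tape} of $m(K+1)N$ continuations of $u$, which its tests read in order. The output of Algorithm~\ref{alg:sweep} is a deterministic function of these samples. The policy draws each sample when it is first needed, and stores it.

Define a procedure $\mathrm{Visit}(u,h)$, for active $u$, that computes and stores the tokens placed at $u$ in sweep $h$, unless they are already stored. It is called only when this information is stored for all other pairs $(v,h')$ with $v\preceq u$ active and $h'\le h$.

To carry out a test, $\mathrm{Visit}(u,h)$ needs $g_i(A)$ for scenarios $A$ on its tape. A sweep proceeds in order of stage, so this value depends on the following tokens only:
\begin{itemize}
\item those placed at strict ancestors of $u$ in sweeps $1,\dots,h$, and those placed at $u$ so far;
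\item those placed in sweeps $1,\dots,h-1$ at active histories $v$ with $u\prec v\preceq A$.
\end{itemize}
Tokens of the first kind are known. For the second kind, walk from $u$ down to $A$, determine which histories $v\succ u$ are active, and call $\mathrm{Visit}(v,1),\dots,\mathrm{Visit}(v,h-1)$ at each active one. This order maintains the precondition.

When the true process reaches $u$, the policy determines whether $u$ is active. If so, it calls $\mathrm{Visit}(u,1),\dots,\mathrm{Visit}(u,H)$. At stage $T$ it also performs the repair step. It then outputs $y^u$.

It remains to count the work. A nested call has both a later stage and an earlier sweep than its caller. So the recursion has at most $\Delta=\min\{T,H\}$ levels. We overcount by letting each call read its whole tape and repeat all nested calls, stored or not. By Lemma~\ref{lem:few}, a call then makes in expectation at most
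\[
\Gamma=m(K+1)N\cdot(1+QmJ)\cdot H\le(nm\lambda/\eps)^{O(1)}\ln(3T)
\]
direct calls. The number of calls below $\mathrm{Visit}(v,h')$ depends only on tapes at histories $\succeq v$ and on the activity of histories $\succ v$. These are independent of the caller's tape and of the activity of $v$. By induction on the number of levels, each of the at most $TH$ top-level calls leads to at most $1+\Gamma+\dots+\Gamma^{\Delta-1}\le\Gamma^\Delta$ calls in expectation.

One call handles at most $\Gamma$ scenarios. Each takes time $T^2(nm\lambda/\eps)^{O(1)}$, which covers deciding the activity of its $T$ histories and adding up their tokens. The total is $T^3\Gamma^{\Delta+1}(nm\lambda/\eps)^{O(1)}$. Since $(\ln 3T)^{\Delta+1}\le3T\cdot(\Delta+1)!$ and $\Delta\le H$, this is at most $T^4(nm\lambda/\eps)^{O(\Delta)}$.
\end{proof}

Lemma~\ref{lem:postpone} and Propositions~\ref{prop:cost} and~\ref{prop:local} together prove Theorem~\ref{thm:lp}. From now on, we let the policy stop buying an item once its total mass along the path reaches $1$. This preserves feasibility and does not increase the cost.

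\section{Approximation Algorithm for Inhomogeneous MS-Sup}\label{sec:sup}

We now round a fractional solution online. It arrives as a sequence of \emph{requests} $(i,y)$, each consisting of a facility $i$ and a mass $y\in[0,1]$. We maintain a set $S_\beta\subseteq\mathcal F$ for every \emph{copy} $\beta\in[0,1)$. These sets are initially empty, and they are stored as a partition of $[0,1)$ into half-open intervals on which $S_\beta$ is constant.

\begin{algorithm}[H]
\begin{algorithmic}
\REQUIRE A request $(i,y)$
\STATE Sort the intervals by nonincreasing $d(i,S_\beta)$, breaking ties from left to right
\STATE Select intervals of total length $y$ from the front of this order, splitting at most one
\STATE Add $i$ to $S_\beta$ for every selected copy $\beta$
\end{algorithmic}
\caption{Farthest-Copy Rounding}\label{alg:round}
\end{algorithm}

A uniformly random copy is selected by a request $(i,y)$ with probability exactly $y$. Its expected cost is therefore at most the fractional cost, however the prices change over time. The next lemma bounds the distances.

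\begin{lemma}\label{lem:round}
Consider any sequence of requests, a client $j$ and a radius $r\ge0$. Let $z$ be the total mass requested in the ball $G=\{i:d(i,j)\le r\}$. At the end of the sequence, the copies with $d(j,S_\beta)\le3r$ have measure at least $\min\{1,z\}$. If $z\ge1$, then every copy has $d(j,S_\beta)\le3r$.
\end{lemma}
\begin{proof}
Suppose that some copy $\beta^*$ ends with $d(j,S_{\beta^*})>3r$, since otherwise there is nothing to prove. Consider a request $(i,y)$ with $i\in G$. It did not select $\beta^*$, although $d(i,S_{\beta^*})>2r$ at that time. So every selected copy $\beta$ also had $d(i,S_\beta)>2r$. As $G$ has diameter at most $2r$, no selected copy contained a facility of $G$ before the request.

Hence the requests in $G$ select pairwise disjoint sets of copies, and the copies that meet $G$ have measure exactly $z$. They exclude the interval containing $\beta^*$, so $z<1$.
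\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Solve (\ref{eq:lp}), and return INFEASIBLE unless it has a solution $y$ of cost at most $B$. We may assume $y\le1$. Go down the tree. At each history $u$, start from the state of its parent and pass the requests $(i,y^u_i)$ to Algorithm~\ref{alg:round}.

Each $\beta$ now defines a deterministic strategy, which opens at $u$ the facilities newly added to $S_\beta$ there. By Lemma~\ref{lem:round}, every one of these strategies serves each $j\in A$ within $3R_j$. Their average cost is at most $B$. Each pair $(u,i)$ creates at most one breakpoint in $[0,1)$, so there are only polynomially many distinct strategies. We return the cheapest.
\end{proof}

In the black-box model we draw $\beta$ uniformly at the start, and round the output of the fractional policy as it appears. For arbitrary costs, we first truncate the prices to obtain bounded inflation. Scenarios that rely on truncated prices are the ones we discard.

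\begin{proof}[Proof of Theorem~\ref{thm:bb}]
We assume $\eps\le1/5$, and prove the bounds $(1+O(\eps))B$ and $2\alpha$. Rescaling then gives the theorem.

For the last statement of the theorem, add $\eps B/m$ to every cost. This makes the costs positive and keeps the inflation at most $\lambda$. A feasible strategy never needs to open a facility twice, so now $Z^*\le(1+\eps)B$. Apply Theorem~\ref{thm:lp} and Lemma~\ref{lem:round}.

For arbitrary costs, let $M=B/(\eps\alpha)$ and
\[
\hat c^u_i=\min\{c^u_i+\eps B/m,\ M\}.
\]
Add a dummy item that belongs to every set $G_j$ and always costs $M$. This is an instance of \textbf{MS-Cover} with inflation $m/(\eps^2\alpha)$. Let $V$ be the expected $\hat c$-cost of the policy of Theorem~\ref{thm:lp} on it. If the supplier instance is feasible, then $V\le(1+\eps)^2B\le(1+3\eps)B$.

A single run of the policy has $\hat c$-cost in $[0,(m+1)M]$. By Hoeffding's inequality, $O(m^2\eps^{-4}\alpha^{-2}\log(1/\gamma))$ independent runs on simulated scenarios estimate $V$ within $\eps B$, with probability at least $1-\gamma$. Assume that this happens. If the estimate exceeds $(1+4\eps)B$ we return INFEASIBLE, which is then correct. Otherwise $V\le(1+5\eps)B\le2B$.

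Call a pair $(u,i)$ \emph{capped} if $\hat c^u_i=M$. The strategy we return runs the policy with fresh randomness and ignores the capped pairs. For every other pair it passes the request $(i,\min\{1,y^u_i/(1-\eps)\})$ to Algorithm~\ref{alg:round}. Uncapped pairs have $c^u_i\le\hat c^u_i$, so the expected cost is at most $V/(1-\eps)\le(1+O(\eps))B$.

Let $X$ be the total mass that the policy puts on capped pairs along the realized path. Then $\E[X]\le V/M\le2\eps\alpha$, and so $\Pr[X>\eps]\le2\alpha$. If $X\le\eps$, then for every $j\in A$ the requests in $G_j$ have total mass at least $1$. Lemma~\ref{lem:round} then gives $d(j,F(A))\le3R_j$.
\end{proof}

\subparagraph*{Remark:} As in \cite{BGHSTV}, the ability to report infeasibility lets us minimize the radius. Suppose that all $R_j>0$, and let $\sigma^*$ be the least $\sigma\ge0$ for which the radii $\sigma R_j$ are feasible. It is $0$ or one of the $nm$ ratios $d(i,j)/R_j$. Run Theorem~\ref{thm:bb} on each candidate with error probability $\gamma/(nm+1)$, and keep the least one accepted. With probability at least $1-\gamma$, the resulting strategy satisfies item 2 of the theorem with distances at most $3\sigma^*R_j$.

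\section{Approximation Algorithms for Other Multi-Stage Problems}\label{sec:other}

We now prove Theorem~\ref{thm:other}. In each problem the scenario reveals the edges, elements or clients to be served, and $Z^*$ is a lower bound on the cost of every strategy. Let $y$ be the output of the policy of Theorem~\ref{thm:lp}. The first two roundings are standard (cf.\ \cite{BS}), and we include them for completeness.

\subparagraph*{Vertex Cover:} Draw $\tau$ uniformly from $(0,1/2]$, and buy a vertex as soon as its accumulated mass reaches $\tau$. It is bought at $u$ with probability at most $2y^u_i$. Every revealed edge has an endpoint of total mass at least $1/2$, and is therefore covered.

\subparagraph*{Set Cover:} Buy set $i$ at $u$ independently with probability $\min\{1,y^u_i\ln(n\lambda)\}$. An element $j\in A$ stays uncovered with probability at most $1/(n\lambda)$, in which case we cover it at stage $T$ at cost $\kappa_j(A)$. The constraint of $j$ shows that $\kappa_j(A)$ is at most $\lambda$ times the cost of $y$ along the path to $A$. So the expected cost of these final purchases is at most the cost of $y$.

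\subparagraph*{Facility Location:} Here we pay the opening costs plus $\sum_{j\in A}d(j,F(A))$. For a client $j$, let $0=r_0<r_1<\dots<r_s$ be the distinct values among $0$ and its distances to the facilities. For each $k<s$, create an item $(j,k)$ that is available only at stage $T$, at cost $r_{k+1}-r_k$. If $j\in A$, the scenario lists the set $\mathcal F$ and the sets
\[
\{i\in\mathcal F:d(i,j)\le r_k\}\cup\{(j,k)\},\qquad k=0,\dots,s-1.
\]
This is an instance of \textbf{MS-Cover} of polynomial size and inflation $\lambda$. Any strategy gives a solution of the same cost, by buying $(j,k)$ whenever $d(j,F(A))>r_k$.

Round the facility coordinates of $y$ with Algorithm~\ref{alg:round}. The expected opening cost is at most the fractional one. For $j\in A$, Lemma~\ref{lem:round} shows that $F(A)\ne\emptyset$ and that $\Pr_\beta[d(j,F(A))>3r_k]\le y^A_{(j,k)}$. Therefore
\[
\E_\beta[d(j,F(A))]=3\int_0^\infty\Pr_\beta[d(j,F(A))>3r]\,dr\le3\sum_{k<s}(r_{k+1}-r_k)\,y^A_{(j,k)} .
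\]
The expected total cost is at most $3(1+\eps)Z^*$. Rescaling $\eps$ completes the proof of Theorem~\ref{thm:other}.

\section{An Integrality Gap for Inhomogeneous 2S-MatSup}\label{sec:mat}

We prove Theorem~\ref{thm:gap} by encoding a known graph with no independent transversal (see \cite{ST}). Take three disjoint $4$-cycles, with bipartitions $(X_1,Y_1)$, $(X_2,Y_2)$ and $(\{a,a'\},\{b,b'\})$. Partition the twelve vertices into the triples
\[
X_1\cup\{a\},\qquad Y_1\cup\{a'\},\qquad X_2\cup\{b\},\qquad Y_2\cup\{b'\}.
\]
No independent set meets all four triples. Indeed, the first two would force it to contain $a$ or $a'$, and the last two would force it to contain $b$ or $b'$. Color the twelve edges properly with colors $1$ and $2$, and let $v^k$ be the neighbor of $v$ along its edge of color $k$.

\subparagraph*{The Metric:} We place the following gadgets on a line, far from each other. For each triple there is a client of radius $1$, and at distance $1$ from it a facility $s_v$ for each vertex $v$ of the triple.

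For each edge $\{v,w\}$ of color $k$, there is a \emph{central} client of radius $1$ at local coordinate $0$. On the positive side are three facilities:
\[
\fin_{v,k}\text{ at }1,\qquad \fmid_{v,k}\text{ at }1+2\psi,\qquad \fout_{v,k}\text{ at }1+2\psi+2\psi^2 .
\]
A client of radius $\psi$ lies midway between the first two, and a client of radius $\psi^2$ lies midway between the last two. The negative side is the mirror image, with $w$ in place of $v$.

\subparagraph*{The Matroid and the Costs:} For each vertex $v$, the first-stage set $F_I$ may contain at most one facility from each of the parts
\[
\{s_v,\ \fmid_{v,1}\},\qquad\{\fin_{v,1},\ \fmid_{v,2}\},\qquad\{\fin_{v,2},\ \fout_{v^1,1},\ \fout_{v^2,2}\}.
\]
In the first stage the $\fin$-facilities cost $1$, and all others are free. There are two scenarios, each of probability $1/2$. In $A_1$ the central clients appear and every facility costs $2$. In $A_2$ all the other clients appear and every facility costs $26$. The budget is $B=12$.

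\begin{proof}[Proof of Theorem~\ref{thm:gap}]
In the first stage, put mass $2/3$ on each $\fmid$-facility and $1/3$ on every other facility. Every part of the matroid has mass $1$, and so does the ball of every non-central client. In $A_1$, add mass $1/3$ to the ball of each central client. This LP solution costs $24\cdot\frac13+\frac12\cdot12\cdot\frac23=12$.

Now suppose that a strategy of cost less than $13$ serves each client at distance less than $(1+2\psi)R_j$. It opens nothing in $A_2$, so $F_I$ serves all non-central clients. In the gadget of an edge $\{v,w\}$ of color $k$, the distances give three facts.
\begin{enumerate}
\item The central client needs $\fin_{v,k}$ or $\fin_{w,k}$, since the next facilities are at distance $1+2\psi$.
\item The client of radius $\psi$ on the side of $v$ needs $\fin_{v,k}$, $\fmid_{v,k}$ or $\fin_{w,k}$. Indeed, $\fout_{v,k}$ is at distance $(1+2\psi)\psi$, and $\fmid_{w,k}$ is at the larger distance $2+3\psi$.
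\item The client of radius $\psi^2$ on the side of $v$ needs $\fin_{v,k}$, $\fmid_{v,k}$ or $\fout_{v,k}$. Indeed, $\fin_{w,k}$ is at distance $\psi^2+2\psi+2=(1+2\psi)\psi^2$.
\end{enumerate}
By the first fact, each of the twelve edge gadgets contributes at least $1$ to the expected cost. Hence no gadget has both of its $\fin$-facilities in $F_I$.

We claim that $\fmid_{v,k}\notin F_I$ implies $\fin_{v,k}\in F_I$. Suppose that both are absent, and let $w=v^k$. By the second and third facts, $F_I$ contains $\fin_{w,k}$ and $\fout_{v,k}$. The latter shares a part with $\fin_{w,2}$, so $\fin_{w,2}\notin F_I$. For $k=2$ this is a contradiction. For $k=1$, the facility $\fin_{w,1}$ excludes $\fmid_{w,2}$ from $F_I$. The case $k=2$ then gives $\fin_{w,2}\in F_I$, again a contradiction.

By the claim and the matroid constraint, $s_v\in F_I$ implies $\fin_{v,1}\in F_I$, which in turn implies $\fin_{v,2}\in F_I$. So the vertices $v$ with $s_v\in F_I$ are pairwise nonadjacent. But they must meet all four triples, which is impossible.
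\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BGHSTV} B.~Brubach, N.~Grammel, D.~G.~Harris, A.~Srinivasan, L.~Tsepenekas and A.~Vullikanti. Stochastic optimization and learning for two-stage supplier problems. arXiv:2008.03325. Preliminary version in APPROX 2021.

\bibitem{BGHLWW} J.~Byrka, Y.~Guo, Y.~Hu, S.~Li, C.~Wan and Z.~Wang. $k$-Clustering via iterative randomized rounding. arXiv:2604.06046, 2026.

\bibitem{BSh} J.~Byrka and Y.~Shin. Online rounding schemes for edge cover. arXiv:2507.13159.

\bibitem{BS} J.~Byrka and A.~Srinivasan. Approximation algorithms for stochastic and risk-averse optimization. \emph{SIAM J. Discrete Math.} 32(1), 2018.

\bibitem{CCG} S.~Cetin, Y.~Chen and D.~A.~Goldberg. Online stochastic packing with general correlations. Preprint, 2025.

\bibitem{Fl} L.~Fleischer. Approximating fractional multicommodity flow independent of the number of commodities. \emph{SIAM J. Discrete Math.} 13(4), 2000.

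\bibitem{GK} N.~Garg and J.~K\"onemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. \emph{SIAM J. Comput.} 37(2), 2007.

\bibitem{GC} D.~A.~Goldberg and Y.~Chen. Beating the curse of dimensionality in options pricing and optimal stopping. arXiv:1807.02227, 2018.

\bibitem{GPRS} A.~Gupta, M.~P\'al, R.~Ravi and A.~Sinha. Sampling and cost-sharing: approximation algorithms for stochastic optimization problems. \emph{SIAM J. Comput.} 40(5), 2011.

\bibitem{HS} D.~S.~Hochbaum and D.~B.~Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM} 33(3), 1986.

\bibitem{KMN} M.~Kearns, Y.~Mansour and A.~Y.~Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. \emph{Machine Learning} 49, 2002.

\bibitem{KR} B.-J.~Ko and D.~Rubenstein. Distributed self-stabilizing placement of replicated resources in emerging networks. \emph{IEEE/ACM Trans. Networking} 13(3), 2005.

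\bibitem{LPS} S.~Lattanzi, D.~Panigrahi and O.~Svensson. Online rounding and learning augmented algorithms for facility location. 2026.

\bibitem{PR} M.~Parnas and D.~Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. \emph{Theoret. Comput. Sci.} 381, 2007.

\bibitem{SN} A.~Shapiro and A.~Nemirovski. On complexity of stochastic programming problems. In \emph{Continuous Optimization}, Springer, 2005.

\bibitem{ShS} D.~B.~Shmoys and C.~Swamy. An approximation scheme for stochastic linear programming and its application to stochastic integer programs. \emph{J. ACM} 53(6), 2006.

\bibitem{SwS} C.~Swamy and D.~B.~Shmoys. Sampling-based approximation algorithms for multistage stochastic optimization. \emph{SIAM J. Comput.} 41(4), 2012.

\bibitem{ST} T.~Szab\'o and G.~Tardos. Extremal problems for transversals in graphs with bounded degree. \emph{Combinatorica} 26(3), 2006.

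\bibitem{Yo} N.~E.~Young. Sequential and parallel algorithms for mixed packing and covering. FOCS 2001.

\bibitem{ZJ} J.~Zhang and P.~Jaillet. Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. Preprint, 2025.
\end{thebibliography}

\end{document}
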